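\documentclass[10pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{{\mathbb{R}^3_+}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\MC}{\mathring M^{2,2}_{\mathcal C}}
\newcommand{\lec}{\lesssim}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nonloc}{\mathrm{nonloc}}
\newcommand{\li}{\mathrm{li}}
\newcommand{\harm}{\mathrm{harm}}
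\newcommand{\Helm}{\mathrm{H}}

\title[A short proof of global existence in the half-space]{A short proof of global existence for the Navier-Stokes equations in the half-space with intermittent data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bradshaw, Kukavica, and O\.za\'nski that the Navier-Stokes equations in $\HH$ have a global local energy solution for every datum in $\MC$, a space in which the energy in the half-ball of radius $R$ may grow like $o(R^2)$. We write the harmonic pressure as a layer potential of a heat flow and prove one weighted estimate for it, which applies both to the datum and to the nonlinear term. The whole pressure is then controlled in $L^1_tL^2_x$, and the solution is obtained from Leray's regularization in a single limit. All properties in the original statement are recovered, including the local energy inequality up to the boundary and the local pressure expansion.
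\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns the Navier-Stokes system
\begin{equation}\label{NSE}
\p_t u-\Delta u+u\cdot\na u+\na p=0,\qquad \na\cdot u=0
\end{equation}
in $\HH=\{x=(x',x_3):x_3>0\}$, with $u=0$ on $\p\HH$ and $u(\cdot,0)=u_0$. For data of finite energy, global weak solutions go back to Leray \cite{Leray} and Hopf \cite{Hopf}; see \cite{CKN} for solutions obeying the local energy inequality. In $\RR^3$, Lemari\'e-Rieusset \cite{LR} extended the theory to uniformly locally square integrable data (cf.~also \cite{KiSe}). Data that may grow at infinity were treated locally in time in \cite{BK} and globally in \cite{BKT,FL}.

In the half-space, the no-slip condition creates a harmonic part of the pressure, which depends on the past of the solution as well as on its far field. Maekawa, Miura, and Prange \cite{MMP1,MMP2} analyzed this part by means of the resolvent formula of Desch, Hieber, and Pr\"uss \cite{DHP}, and constructed global solutions in the uniformly local setting. Building on their work, Bradshaw, Kukavica, and O\.za\'nski \cite{BKO} obtained global solutions for growing data. Our purpose is to give a simpler proof of that result. We begin with the two definitions from \cite{BKO} needed to state it. Throughout, $B_R=\{x\in\HH:|x|<R\}$.

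\begin{Definition}[Local energy solutions]\label{D1}
We call $u$ a local energy solution of \eqref{NSE} on $\HH\times[0,\infty)$ with datum $u_0$ if, for all finite $T$ and $R$,
\begin{enumerate}
\item $u\in L^\infty(0,T;L^2(B_R))\cap L^2(0,T;H^1(B_R))$ and $u|_{x_3=0}=0$,
\item there is a pressure $p$ with which \eqref{NSE} holds in the sense of distributions,
\item $u(t)\to u_0$ in $L^2_{\loc}(\HH)$ as $t\to0^+$,
\item every nonnegative $\phi\in C_c^\infty(\overline{\HH}\times(0,T))$ satisfies
\[
2\iint|\na u|^2\phi\le\iint|u|^2(\p_t\phi+\Delta\phi)+\iint(|u|^2+2p)\,u\cdot\na\phi ,
\]
\item $u$ is weakly continuous from $[0,T)$ to $L^2(B_R)$,
\item on each bounded open set $\Om\subset\HH$, and modulo a function of time,
\[
p=p_{\li,\loc}+p_{\li,\nonloc}+p_{\loc,\Helm}+p_{\loc,\harm}+p_{\nonloc,\Helm}+p_{\harm,\le1}+p_{\harm,\ge1},
\]
with the seven terms given by \eqref{seven} below.
\end{enumerate}
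\end{Definition}

The space $M^{2,2}_{\mathcal C}$ of \cite{BKO} has the norm $\sup_{Q\in\mathcal C}|Q|^{-1/3}\|a\|_{L^2(Q)}$. Here $\mathcal C$ is a tiling of $\HH$ by dyadic cubes, boundedly many of each size, whose sides are comparable to $1+\operatorname{dist}(Q,0)$. Set
\[
\|a\|_{M_R}=\sup_{\rho\ge R}\rho^{-1}\|a\|_{L^2(B_\rho)},\qquad R\ge1 .
\]
A cube of side $2^j$ lies in $B_{C2^j}$, and $B_\rho$ is covered by the cubes of side at most $C\rho$. Summing a geometric series, we see that the norm of $M^{2,2}_{\mathcal C}$ is equivalent to $\|\cdot\|_{M_1}$.

\begin{Definition}\label{D2}
Let $C^\infty_{c,\sigma}$ be the set of smooth divergence-free fields with compact support in $\HH$. The space $\MC$ is the completion of $C^\infty_{c,\sigma}$ in the norm $\|\cdot\|_{M_1}$.
\end{Definition}

The following is the main result of \cite{BKO} (Theorem~1.3 there).

\begin{Theorem}[Global existence]\label{T1}
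Every $u_0\in\MC$ is the datum of a local energy solution on $\HH\times[0,\infty)$.
\end{Theorem}

We construct the solution as a limit of solutions of Leray's regularized system
\begin{equation}\label{reg}
\p_tu-\Delta u+(J_\epsilon u)\cdot\na u+\na p=0,\qquad\na\cdot u=0,\qquad u|_{x_3=0}=0,\qquad u(0)=a .
\end{equation}
Here $a\in C^\infty_{c,\sigma}$, $0<\epsilon\le1$, and $J_\epsilon u$ is the convolution of the zero extension of $u$ with a standard mollifier supported in $\{|x|<\epsilon\}$. This system has a global strong solution (Lemma~\ref{Lreg}), whose size we measure by
\begin{equation}\label{energy}
E_R(t)=\sup_{\rho\ge R}\frac1{\rho^2}\left(\sup_{0\le s\le t}\int_{B_\rho}|u(s)|^2+\int_0^t\!\!\int_{B_\rho}|\na u|^2\right).
\end{equation}

\begin{Theorem}[A priori bound]\label{T2}
There are absolute constants $c,C>0$ such that, for all $a$ and $\epsilon$ as above and all $R\ge1$, the solution of \eqref{reg} satisfies
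\[
E_R(T)\le C\|a\|_{M_R}^2\qquad\text{whenever}\qquad T\le c\min\bigl\{R^2,\|a\|_{M_R}^{-4}\bigr\}.
\]
\end{Theorem}

The proof in \cite{BKO} estimates the seven terms in (6) one at a time. It uses the pointwise kernel bounds of \cite{MMP2}, a horizontal Fourier representation of the Leray projection, and maximal $L^p$--$L^q$ regularity. It then proves a stability theorem, again term by term, and applies it to the solutions of \cite{MMP1}. We need none of these tools. In their place we prove that the pressure $S(t)g$ of the Stokes flow with datum $g$ satisfies
\begin{equation}\label{key}
\inf_{c\in\RR}\|S(t)g-c\|_{L^2(B_R)}\lec t^{-7/8}\left(\int_{\HH}\frac{|g|^{4/3}}{(1+|x|/R)^{\gamma}}\right)^{3/4},\qquad 0<t\le R^2,
\end{equation}
where $8/3<\gamma<3$. Since $\gamma>8/3$, both $u_0$ and $u\cdot\na u$ belong to this weighted space, and since $\gamma<3$, the Leray projection is bounded on it. Since $t^{-7/8}$ is integrable, Duhamel's formula then bounds the pressure in $L^1_tL^2_x$, which pairs with the energy norm $L^\infty_tL^2_x$. Moreover, the pressure is a bounded linear function of the pair $(u_0,u\cdot\na u)$. It therefore passes to weak limits, and (6) follows by inserting cutoffs into this function.

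Several ingredients come from earlier work. The form of the a priori bound, and the passage to large times by letting $R\to\infty$, follow \cite{BKT,BKO}. The splitting into Helmholtz and harmonic pressures and the resolvent kernel $q_\la$ are those of \cite{DHP,MMP1,MMP2}. Formulas for the Stokes flow in $\HH$ in terms of heat and Newtonian potentials are classical \cite{Sol,Ukai}, and our layer potential is a rearrangement of such formulas. Muckenhoupt weights were used to control the pressure of growing solutions in $\RR^3$ by Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}, and earlier in the linear Stokes theory by Farwig and Sohr \cite{FS} and Fr\"ohlich \cite{Fr}. Our contribution is the observation that \eqref{key} has an elementary proof and suffices for the whole theorem. We do not revisit the other results of \cite{BKO}, such as those on self-similar solutions and eventual regularity.

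Apart from standard inequalities, we quote only the weighted bound for Riesz transforms, the $L^2$ theory of the Stokes system, and the Aubin-Lions lemma. Section~\ref{sec2} is devoted to the pressure, and Section~\ref{sec3} to Theorem~\ref{T2}. In Section~\ref{sec4} we construct the solution and check (1)--(5), and in Section~\ref{sec5} we check (6).

\section{Pressure representation and estimates}\label{sec2}

We write $A\lec B$ if $A\le CB$ with an absolute constant $C$, and indicate any other dependence by a subscript. For a vector field $g$ we set $g'=(g_1,g_2)$, and $\widehat g(\xi,x_3)=\int_{\RR^2} e^{-ix'\cdot\xi}g\,dx'$. We denote by $L^2_\sigma$ the closure of $C^\infty_{c,\sigma}$ in $L^2(\HH)$ and by $\PP$ the orthogonal projection onto it.

Fix $\gamma=17/6\in(8/3,3)$. For $r\in\{6/5,4/3\}$ and $R\ge1$, let
\[
w_R(x)=(1+|x|/R)^{-\gamma},\qquad \|f\|_{r,R}=\left(\int_{\HH}|f|^rw_R\right)^{1/r}.
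\]
For different $R$ these norms are equivalent. They define a reflexive space $X^r$, in which $L^2(\HH)$ is continuously and densely embedded. Splitting $\HH$ into dyadic shells gives
\begin{equation}\label{dyadic}
\|f\|_{r,R}\lec\sum_{j\ge0}2^{-j\gamma/r}\|f\|_{L^r(B_{2^jR})},\qquad\text{and we note that }\gamma/r>2 .
\end{equation}
Pressures are measured by the seminorms $[p]_R=\inf_c\|p-c\|_{L^2(B_R)}$. When a representative is needed we take the one with zero mean on $B_1$, for which $\|p\|_{L^2(B_R)}\lec_R[p]_R$.

\begin{Lemma}[Estimate for the Helmholtz pressure]\label{LH}
The projection $\PP$ extends to $X^r$, with $\|\PP f\|_{r,R}\lec\|f\|_{r,R}$. For $f\in X^{6/5}$ we have $\PP f=f+\na\cH f$, where the function $\cH f$ is unique up to a constant and
\[
[\cH f]_R\lec\|f\|_{6/5,R}.
\]
\end{Lemma}

\begin{proof}
Given $f\in L^2(\HH)$, define $\tilde f$ on $\RR^3$ by extending $f'$ evenly and $f_3$ oddly in $x_3$. The Leray projection of $\RR^3$ preserves this symmetry, and a divergence-free field with this symmetry has zero normal trace on $\p\HH$. Hence
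\begin{equation}\label{reflect}
\PP f=\bigl(\tilde f+\na(-\Delta)^{-1}\na\cdot\tilde f\,\bigr)\big|_{\HH}.
\end{equation}
The Riesz transforms are bounded on $L^r(\RR^3,w\,dx)$ for $1<r<\infty$ and every Muckenhoupt weight $w\in A_r$ \cite[Chapter~V]{Stein}, and $w_1\in A_1\subset A_r$ because $0\le\gamma<3$. This proves the first claim for $R=1$, and the general case follows by dilation. By density, $\PP f-f$ is curl-free, so it is a gradient. The scale-invariant Poincar\'e-Sobolev inequality $[p]_R\lec\|\na p\|_{L^{6/5}(B_R)}$ gives the last claim.
\end{proof}

We now introduce the layer potential that represents the harmonic pressure. Let $K(x)=x/|x|^3$, and fix $x_0\in\HH$. For a scalar kernel $G$ on $\RR^3$ and a vector field $g$ on $\HH$, define
\begin{equation}\label{layer}
\begin{split}
h(y)&=\int_{\HH}\bigl(-\p_3G(y-z)\,g'(z),\ \na'G(y-z)\cdot g'(z)\bigr)\,dz,\qquad y\in\p\HH,\\
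\cL_Gg(x)&=\frac1\pi\int_{\p\HH}\bigl(K(x-y)-K(x_0-y)\bigr)\cdot h(y)\,dy,\qquad x\in\HH .
\end{split}
\end{equation}
A change of $x_0$ alters $\cL_Gg$ only by a constant. We measure $G$ by
\[
\langle G\rangle_R=\bigl\|(1+|x|/R)^3\,\na G\bigr\|_{L^4_{x_3}(\RR;L^1_{x'}(\RR^2))}.
\]

\begin{Lemma}[Estimate for the layer potential]\label{LL}
Let $\langle G\rangle_1<\infty$ and $g\in X^{4/3}$. For each $x\in\HH$, the double integral defining $\cL_Gg(x)$ converges absolutely, with the bound $C_{x,x_0}\langle G\rangle_1\|g\|_{4/3,1}$. Moreover,
\[
[\cL_Gg]_R\lec\langle G\rangle_R\|g\|_{4/3,R},\qquad R\ge1 .
\]
\end{Lemma}

\begin{proof}
Set $A=\langle G\rangle_R\|g\|_{4/3,R}$ and $H(y)=\int_{\HH}|\na G(y-z)|\,|g(z)|\,dz$, so that $|h|\le H$. We have $w_R(y)^{3/4}\le(1+|y-z|/R)^3w_R(z)^{3/4}$. Young's inequality in $z'$, followed by H\"older's inequality in $z_3$, therefore gives
\begin{equation}\label{trace}
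\|w_R^{3/4}H\|_{L^{4/3}(\p\HH)}\le\int_0^\infty\bigl\|\bigl((1+|\cdot|/R)^3\na G\bigr)(\cdot,-z_3)\bigr\|_{L^1(\RR^2)}\bigl\|(w_R^{3/4}g)(\cdot,z_3)\bigr\|_{L^{4/3}(\RR^2)}\,dz_3\le A .
\end{equation}
Since $12-3\gamma>2$, H\"older's inequality on the plane $\p\HH$ yields
\begin{equation}\label{tail}
\int_{|y|\ge2R}\frac{H(y)}{|y|^3}\,dy\lec A\left(\int_{|y|\ge2R}\frac{(|y|/R)^{3\gamma}}{|y|^{12}}\,dy\right)^{1/4}\lec R^{-5/2}A .
\end{equation}
As $|K(x-y)-K(x_0-y)|\le C_{x,x_0}(1+|y|)^{-3}$ on $\p\HH$, the first assertion follows from \eqref{trace} and \eqref{tail} with $R=1$.

Up to a constant, $\pi\cL_Gg$ is the sum of
\[
I_1(x)=\int_{|y|<2R}K(x-y)\cdot h(y)\,dy\qquad\text{and}\qquad I_2(x)=\int_{|y|\ge2R}\bigl(K(x-y)-K(-y)\bigr)\cdot h(y)\,dy .
\]
For $x\in B_R$, the kernel in $I_2$ is $O(R|y|^{-3})$. Thus \eqref{tail} gives $|I_2|\lec R^{-3/2}A$ on $B_R$, and so $\|I_2\|_{L^2(B_R)}\lec A$. For $I_1$, we have $\|K(x-y)\|_{L^2_{x_3}(0,\infty)}=C|x'-y'|^{-3/2}$. By Minkowski's inequality, the Hardy-Littlewood-Sobolev inequality in $\RR^2$, and \eqref{trace},
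\[
\|I_1\|_{L^2(\HH)}\lec\bigl\||\cdot|^{-3/2}*(H1_{\{|y|<2R\}})\bigr\|_{L^2(\RR^2)}\lec\|H1_{\{|y|<2R\}}\|_{L^{4/3}(\RR^2)}\lec A .\qedhere
\]
\end{proof}

We apply the lemma to the heat kernel and to its Laplace transform,
\[
G_t(x)=\frac{e^{-|x|^2/4t}}{(4\pi t)^{3/2}},\qquad Y_\la(x)=\frac{e^{-\sqrt\la|x|}}{4\pi|x|},
\]
and we set $S(t)=\cL_{G_t}$. Since $\na G_t(x)=t^{-2}(\na G_1)(x/\sqrt t)$, we have $\langle G_t\rangle_R\lec t^{-2+1+1/8}(1+\sqrt t/R)^3$. Hence
\begin{equation}\label{S}
[S(t)g]_R\lec t^{-7/8}(1+\sqrt t/R)^3\|g\|_{4/3,R},\qquad t>0,
\end{equation}
which contains \eqref{key}. Next, let $\eta<\pi$ and $\kappa>0$. For $|\arg\la|\le\eta$ and $|\la|\ge\kappa$ we have $|\na Y_\la(x)|\le C|x|^{-2}e^{-2c|x|}$, where $C,c>0$ depend only on $\eta$ and $\kappa$. Therefore,
\begin{equation}\label{Y}
\langle Y_\la\rangle_1\lec_{\eta,\kappa}\left\|\int_{|x_3|}^\infty e^{-c\rho}\,\frac{d\rho}{\rho}\right\|_{L^4_{x_3}(\RR)}\lec_{\eta,\kappa}1 .
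\end{equation}
With $\omega=\sqrt{\la+|\xi|^2}$, the horizontal Fourier transforms of $Y_\la$ and $K$ are
\[
\widehat Y_\la(\xi,x_3)=\frac{e^{-\omega|x_3|}}{2\omega},\qquad \widehat K(\xi,x_3)=2\pi e^{-|\xi|x_3}\Bigl(-\frac{i\xi}{|\xi|},\,1\Bigr)\quad(x_3>0).
\]
Integrating first in $y$ in \eqref{layer}, we thus obtain
\begin{equation}\label{kernel}
\cL_{Y_\la}g(x)=\int_{\HH}\bigl(q_\la(x'-z',x_3,z_3)-q_\la(x_0'-z',x_{0,3},z_3)\bigr)\cdot g'(z)\,dz,
\end{equation}
where
\begin{equation}\label{q}
\widehat q_\la(\xi,x_3,z_3)=e^{-|\xi|x_3}e^{-\omega z_3}\Bigl(\frac{i\xi}{|\xi|}+\frac{i\xi}{\omega}\Bigr).
\end{equation}

We can now define the pressure generated by a datum $a$ and a force $-f$:
\begin{equation}\label{formula}
\pp[a,f](t)=S(t)a+\cH f(t)-\int_0^tS(t-s)\PP f(s)\,ds .
\end{equation}
We take $a\in X^{4/3}$, and $f$ in the reflexive space
\[
\cF_T=L^{8/7}(0,T;X^{4/3})\cap L^{4/3}(0,T;X^{6/5}).
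\]
Let $\|f\|_{\cF_T,R}$ be the sum of the two norms, computed with the weight $w_R$.

\begin{Proposition}[Estimate for the full pressure]\label{P}
If $T\le R^2$, then
\begin{equation}\label{pest}
\int_0^T\bigl[\pp[a,f](t)\bigr]_R\,dt\lec T^{1/8}\|a\|_{4/3,R}+T^{1/4}\|f\|_{\cF_T,R}.
\end{equation}
For all $T$ and $R$, the linear map $\pp\colon X^{4/3}\times\cF_T\to L^{9/8}(0,T;L^2(B_R))$ is bounded.
\end{Proposition}

\begin{proof}
For $t\le R^2$, Lemma~\ref{LH} and \eqref{S} give
\[
\bigl[\pp[a,f](t)\bigr]_R\lec t^{-7/8}\|a\|_{4/3,R}+\|f(t)\|_{6/5,R}+\int_0^t(t-s)^{-7/8}\|f(s)\|_{4/3,R}\,ds .
\]
By H\"older's and Young's inequalities, the integrals of the last two terms over $(0,T)$ are at most constant multiples of $T^{1/4}\|f\|_{\cF_T,R}$ and $T^{1/8}T^{1/8}\|f\|_{\cF_T,R}$. This proves \eqref{pest}. For the second claim we may enlarge $R$ so that $T\le R^2$. The three terms above then lie in $L^{9/8}(0,T)$, $L^{4/3}(0,T)$, and $L^{8/7}(0,T)$, respectively.
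\end{proof}

It remains to show that \eqref{formula} is the Stokes pressure, and we need this only for strong solutions. Recall the $L^2$ theory \cite[Chapters~III and~IV]{Sohr}. For $a\in V=H^1_0\cap L^2_\sigma$ and $f\in L^2(\HH\times(0,T))$, the system
\begin{equation}\label{Stokes}
\p_tu-\Delta u+\na p=-f,\qquad \na\cdot u=0,\qquad u|_{x_3=0}=0,\qquad u(0)=a
\end{equation}
has a unique strong solution, and
\begin{equation}\label{L2}
\|u\|_{C([0,T];V)}+\|u\|_{L^2(0,T;H^2)}+\|(\p_tu,\na p)\|_{L^2(0,T;L^2)}\lec(1+T)\bigl(\|a\|_{H^1}+\|f\|_{L^2(0,T;L^2)}\bigr).
\end{equation}

\begin{Lemma}[Pressure formula]\label{LF}
The pressure of this solution is $\pp[a,f]$, modulo a function of time.
\end{Lemma}

\begin{proof}
Extend $f$ by zero for $t>T$ and continue the solution to all times. By \eqref{L2}, we may take the Laplace transforms $U$ of $u$ and $Q$ of $p-\cH f$ at any $\la>0$. They satisfy $U\in H^2\cap V$, $\na Q\in L^2$, and
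\[
(\la-\Delta)U+\na Q=g,\qquad\text{where}\quad g=a-\int_0^\infty e^{-\la t}\,\PP f(t)\,dt\in L^2_\sigma .
\]
Taking the divergence shows that $Q$ is harmonic. As $\na Q\in L^2$, it follows that $\widehat{\na Q}=m(\xi)e^{-|\xi|x_3}(i\xi,-|\xi|)$ for some function $m$. For almost every $\xi$, the third component of the equation reads
\[
(\omega^2-\p_3^2)\widehat U_3=\widehat g_3+|\xi|\,m\,e^{-|\xi|x_3}.
\]
Both $\widehat U_3$ and $\p_3\widehat U_3=-i\xi\cdot\widehat U'$ vanish at $x_3=0$, so the left side is orthogonal to $e^{-\omega x_3}$ on $(0,\infty)$. Also, $\widehat g_3(\xi,0)=0$ and $\p_3\widehat g_3=-i\xi\cdot\widehat g'$. Consequently,
\[
\frac{|\xi|\,m}{\omega+|\xi|}=-\int_0^\infty e^{-\omega z_3}\,\widehat g_3\,dz_3=\frac1\omega\int_0^\infty e^{-\omega z_3}\,i\xi\cdot\widehat g'\,dz_3,
\]
that is, $m\,e^{-|\xi|x_3}=\int_0^\infty\widehat q_\la\cdot\widehat g'\,dz_3$. Since $g$ and $q_\la(\cdot,x_3,\cdot)$ belong to $L^2(\HH)$, the two terms in \eqref{kernel} can be integrated separately, and we conclude that $Q=\cL_{Y_\la}g$ up to a constant.

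On the other hand, $Y_\la=\int_0^\infty e^{-\la t}G_t\,dt$. By \eqref{S} and Fubini's theorem, $\cL_{Y_\la}g$ is therefore also the Laplace transform of $S(t)a-\int_0^tS(t-s)\PP f(s)\,ds$. The lemma follows from the uniqueness of the Laplace transform in the Hilbert spaces $L^2(B_R)/\RR$.
\end{proof}

\section{A priori bound}\label{sec3}

We first record the solvability of the regularized system.

\begin{Lemma}[Regularized solutions]\label{Lreg}
The system \eqref{reg} has a global solution with the regularity in \eqref{L2}. With $b=J_\epsilon u$, its pressure is $p=\pp[a,b\cdot\na u]$. For all $t>0$ and $\phi\in C_c^\infty(\overline{\HH}\times[0,\infty))$,
\begin{equation}\label{LEE}
\int|u(t)|^2\phi(t)+2\int_0^t\!\!\int|\na u|^2\phi=\int|a|^2\phi(0)+\int_0^t\!\!\int\Bigl(|u|^2(\p_t\phi+\Delta\phi)+(|u|^2b+2pu)\cdot\na\phi\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
For $v\in V$, the field $J_\epsilon v$ is divergence-free and $\|J_\epsilon v\|_{L^\infty}\lec_\epsilon\|v\|_{L^2}$. Hence the bilinear map $(v,\tilde v)\mapsto J_\epsilon v\cdot\na\tilde v$, from $C([0,\tau];V)^2$ to $L^2(0,\tau;L^2)$, has norm at most $C_\epsilon\tau^{1/2}$. By \eqref{L2} and the contraction principle, a solution exists for a time depending only on $\epsilon$ and $\|a\|_{H^1}$. The energy identity $\|u(t)\|_{L^2}^2+2\int_0^t\|\na u\|_{L^2}^2=\|a\|_{L^2}^2$ bounds $b\cdot\na u$ in $L^2_tL^2_x$ by $C_\epsilon\|a\|_{L^2}^2$. Then \eqref{L2} bounds $\|u(t)\|_{H^1}$ on bounded intervals, so the solution is global. The formula for $p$ is Lemma~\ref{LF}. To get \eqref{LEE}, multiply the equation by $2u\phi$ and integrate by parts; every boundary term contains a factor of $u$ and vanishes.
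\end{proof}

Next we estimate the arguments of $\pp$. For $\rho\ge R$, H\"older's inequality gives $\|a\|_{L^{4/3}(B_\rho)}\lec\rho^{7/4}\|a\|_{M_R}$. By \eqref{dyadic},
\begin{equation}\label{data}
\|a\|_{4/3,\rho}\lec\rho^{7/4}\|a\|_{M_R},\qquad\rho\ge R .
\end{equation}

\begin{Lemma}[Estimates for the nonlinear terms]\label{LN}
Let $u$ be any vector field with $u|_{x_3=0}=0$ and $E=E_R(t)<\infty$, and let $b=J_\epsilon u$ or $b=u$. For $\rho\ge R$ and $(s,r)\in\{(8/7,4/3),(4/3,6/5)\}$,
\begin{equation}\label{nonlin}
\bigl\|\,|b|\,(|\na u|+\rho^{-1}|u|)\bigr\|_{L^s(0,t;L^r(B_\rho))}\lec\rho^2E .
\end{equation}
Moreover,
\begin{equation}\label{nonlin2}
\|b\cdot\na u\|_{\cF_t,\rho}\lec\rho^2E\qquad\text{and}\qquad\int_0^t\!\!\int_{B_\rho}|u|^2|b|\lec t^{1/4}\rho^3E^{3/2}.
\end{equation}
\end{Lemma}

\begin{proof}
The odd extension of $u$ has zero mean on balls centered at the origin. Thus $\rho^{-1}\|u\|_{L^2(B_\rho)}+\|u\|_{L^6(B_\rho)}\lec\|\na u\|_{L^2(B_\rho)}$. Also, $\|b\|_{L^\ell(B_\rho)}\le\|u\|_{L^\ell(B_{2\rho})}$ for every $\ell\ge1$, since $\epsilon\le1\le\rho$. Write $\alpha=\|u\|_{L^2(B_{2\rho})}$ and $\beta=\|\na u\|_{L^2(B_{2\rho})}$, so that $\sup_{[0,t]}\alpha^2+\int_0^t\beta^2\le4\rho^2E$. By interpolation,
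\[
\|b\|_{L^4(B_\rho)}\lec\alpha^{1/4}\beta^{3/4},\qquad\|b\|_{L^3(B_\rho)}\lec\alpha^{1/2}\beta^{1/2}.
\]
The spatial norm in \eqref{nonlin} is therefore $O(\alpha^{1/4}\beta^{7/4})$ for $r=4/3$ and $O(\alpha^{1/2}\beta^{3/2})$ for $r=6/5$. Integration in time gives \eqref{nonlin}. For the first bound in \eqref{nonlin2}, apply \eqref{nonlin} on each $B_{2^j\rho}$ and use \eqref{dyadic}, noting that $\sum_j2^{j(2-\gamma/r)}<\infty$. The second bound follows from $\int_{B_\rho}|u|^2|b|\lec\alpha^{3/2}\beta^{3/2}$ and H\"older's inequality in time.
\end{proof}

From now on, $\psi\in C_c^\infty(\{|x|<2\};[0,1])$ is a fixed function equal to $1$ for $|x|\le1$, and $\psi_\rho=\psi(\cdot/\rho)$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\delta=\|a\|_{M_R}$, which we may assume is positive. Let $t\le T\le R^2$ and $\rho\ge R$, and write $E=E_R(t)$. Inserting \eqref{data} and \eqref{nonlin2} into \eqref{pest}, and using $t^{1/8}\le\rho^{1/4}$, we get
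\[
\int_0^t[p(s)]_{2\rho}\,ds\lec\rho^2\bigl(\delta+t^{1/4}E\bigr).
\]
Since $\int u\cdot\na\psi_\rho=0$, constants may be subtracted from $p$ in the pressure term of \eqref{LEE}. Hence
\[
\int_0^t\left|\int p\,u\cdot\na\psi_\rho\right|ds\lec\frac1\rho\sup_{s\le t}\|u(s)\|_{L^2(B_{2\rho})}\int_0^t[p(s)]_{2\rho}\,ds\lec\rho^2\bigl(\delta E^{1/2}+t^{1/4}E^{3/2}\bigr).
\]
With $\phi=\psi_\rho$, the other three terms on the right of \eqref{LEE} are bounded by constant multiples of $\rho^2\delta^2$, $tE$, and $\rho^2t^{1/4}E^{3/2}$, the last one by \eqref{nonlin2}. We use \eqref{LEE} at all times up to $t$, divide by $\rho^2$, and take the supremum over $\rho\ge R$. This yields
\[
E\lec\delta^2+TR^{-2}E+\delta E^{1/2}+T^{1/4}E^{3/2}.
\]
If $T\le cR^2$ with $c$ small, we absorb the second term and apply Young's inequality to the third. We arrive at
\[
E_R(t)\le C_0\bigl(\delta^2+T^{1/4}E_R(t)^{3/2}\bigr),\qquad 0\le t\le T,
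\]
with an absolute constant $C_0\ge1$. If also $T\delta^4<(2C_0)^{-6}$, this inequality excludes the value $E_R(t)=2C_0\delta^2$. Now $E_R(0)=\delta^2$, and $E_R$ is finite and continuous because $u\in C([0,T];H^1(\HH))$. Therefore $E_R(T)<2C_0\delta^2$.
\end{proof}

\section{Existence}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $a_n\in C^\infty_{c,\sigma}$ with $\|a_n-u_0\|_{M_1}\to0$. Let $(u_n,p_n)$ solve \eqref{reg} with $a=a_n$ and $\epsilon=1/n$. Set $b_n=J_{1/n}u_n$ and $f_n=b_n\cdot\na u_n$, so that $p_n=\pp[a_n,f_n]$.

\smallskip
\noindent\emph{Step~1.} We obtain uniform bounds on every time interval.

For all $j$ and $n$ we have $\|a_n\|_{M_R}\le R^{-1}\|a_j\|_{L^2}+\|a_n-a_j\|_{M_1}$. Since the sequence is Cauchy, $\sup_n\|a_n\|_{M_R}\to0$ as $R\to\infty$. Given $T$, Theorem~\ref{T2} thus applies to all $u_n$ with one value of $R$. As $E_1\le R^2E_R$, the energies $E_1(T)$ of the $u_n$ are bounded. By \eqref{data}, \eqref{nonlin2}, and Proposition~\ref{P}, the sequence $f_n$ is bounded in $\cF_T$, and $p_n$ is bounded in $L^{9/8}(0,T;L^2(B_\rho))$ for each $\rho$. Since $L^{6/5}(B_\rho)\subset H^{-1}(B_\rho)$, it follows that $\p_tu_n=\Delta u_n-f_n-\na p_n$ is bounded in $L^{9/8}(0,T;H^{-1}(B_\rho))$.

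\smallskip
\noindent\emph{Step~2.} We pass to the limit.

By the Aubin-Lions lemma \cite[Corollary~4]{Simon}, the bounds on $u_n$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$ and on $\p_tu_n$ make $u_n$ precompact in $L^2(0,T;L^2(B_\rho))$ and in $C([0,T];H^{-1}(B_\rho))$. A diagonal argument gives a subsequence converging in these spaces, and weakly in $L^2(0,T;H^1(B_\rho))$, for all $T$ and $\rho$. Call the limit $u$. Then $u_n(t)\rightharpoonup u(t)$ in $L^2(B_\rho)$ for every $t$, the function $u$ is weakly continuous in $L^2(B_\rho)$, and $u(0)=u_0$. Moreover, $u$ is divergence-free, vanishes on $\p\HH$, and has $E_1(T)<\infty$. This proves (1) and (5).

Interpolating with the bounds in $L^\infty_tL^2_x$ and $L^{10/3}_{t,x}$, we obtain
\begin{equation}\label{strong}
u_n\to u\ \text{ in }L^9(0,T;L^2(B_\rho)),\qquad u_n,\,b_n\to u\ \text{ in }L^3(B_\rho\times(0,T)).
\end{equation}
As $b_n$ is divergence-free, $f_n$ converges to $f=u\cdot\na u$ in the sense of distributions, and hence weakly in $\cF_T$. Also, $a_n\to u_0$ in $X^{4/3}$ by \eqref{data}. A bounded linear map is weakly continuous, so Proposition~\ref{P} gives
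\begin{equation}\label{weak}
p_n\rightharpoonup p:=\pp[u_0,f]\quad\text{in }L^{9/8}(0,T;L^2(B_\rho)).
\end{equation}
In particular, $(u,p)$ solves \eqref{NSE}, which is (2).

\smallskip
\noindent\emph{Step~3.} We prove the local energy inequality and the attainment of the datum.

The exponents $9$ and $9/8$ are conjugate, so \eqref{strong} and \eqref{weak} allow us to pass to the limit in every term on the right of \eqref{LEE}. For $\phi\ge0$, the left side is weakly lower semicontinuous. Hence, for every $t>0$,
\[
\int|u(t)|^2\phi(t)+2\int_0^t\!\!\int|\na u|^2\phi\le\int|u_0|^2\phi(0)+\int_0^t\!\!\int\Bigl(|u|^2(\p_t\phi+\Delta\phi)+(|u|^2+2p)\,u\cdot\na\phi\Bigr),
\]
and the last integrand is integrable up to time zero. This contains (4). Taking $\phi=\psi_\rho$ near $t=0$, we find that $\limsup_{t\to0^+}\int|u(t)|^2\psi_\rho\le\int|u_0|^2\psi_\rho$. Together with weak continuity, this gives $u(t)\to u_0$ in $L^2(B_\rho)$, and so (3) holds. The remaining property (6) is Proposition~\ref{Pexp} below.
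\end{proof}

\section{Local pressure expansion}\label{sec5}

We first recall the seven terms from \cite[Section~2]{BKO}. Let $\Om\subset\HH$ be bounded and open, and fix $x_\Om\in\Om$. Let $\chi,\chi_*,\chi_{**}\in C_c^\infty(\overline{\HH})$ equal $1$ near $\overline\Om$. In \cite{BKO} these cutoffs are nested and adapted to the tiling, but any choice will do here. Set
\[
F^0=\chi_{**}\,u\otimes u,\qquad F^1=(1-\chi_{**})\,u\otimes u,\qquad N(x,z)=\frac1{4\pi}\left(\frac1{|x-z|}+\frac1{|\bar x-z|}\right),
\]
where $\bar x=(x',-x_3)$. For $\eta\in(\pi/2,\pi)$ and $\kappa\in(0,1)$, let $\Gamma$ be the contour
\[
\{|\arg\la|=\eta,\ |\la|\ge\kappa\}\cup\{|\arg\la|\le\eta,\ |\la|=\kappa\},
\]
oriented counterclockwise along the arc. With $q_\la$ as in \eqref{q}, define
\[
\Pi(t)g(x)=\frac1{2\pi i}\int_\Gamma e^{\la t}\int_{\HH}q_\la(x'-z',x_3,z_3)\cdot g'(z)\,dz\,d\la .
\]
Define $\Pi_\Om(t)g$ in the same way, with the kernel $q_\la(x'-z',x_3,z_3)-q_\la(x_\Om'-z',x_{\Om,3},z_3)$. Then, with summation over $i$ and $j$,
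\begin{equation}\label{seven}
\begin{aligned}
p_{\li,\loc}&=\Pi(t)(\chi u_0),\\
p_{\li,\nonloc}&=\Pi_\Om(t)\bigl((1-\chi)u_0\bigr),\\
p_{\loc,\Helm}&=-\tfrac13\operatorname{tr}F^0+\mathrm{p.v.}\!\int_{\HH}\p_{z_i}\p_{z_j}N(x,z)\,F^0_{ij}(z)\,dz,\\
p_{\nonloc,\Helm}&=\int_{\HH}\p_{z_i}\p_{z_j}\bigl(N(x,z)-N(x_\Om,z)\bigr)F^1_{ij}(z)\,dz,\\
p_{\loc,\harm}&=-\int_0^t\Pi(t-s)\,\PP\na\cdot F^0(s)\,ds,\\
p_{\harm,\le1}&=-\int_0^t\Pi(t-s)\bigl(\chi_*\PP\na\cdot F^1(s)\bigr)\,ds,\\
p_{\harm,\ge1}&=-\int_0^t\Pi_\Om(t-s)\bigl((1-\chi_*)\PP\na\cdot F^1(s)\bigr)\,ds .
\end{aligned}
\end{equation}

Two conventions should be noted. First, \cite{BKO} does not track the signs of the nonlinear terms or the factor $(2\pi)^{-2}$ in the inverse Fourier transform. We have fixed them as required by the Stokes systems that the terms solve there. Second, $F^1$ need not decay, and $\PP\na\cdot F^1$ means the limit of $\PP\na\cdot(\psi_LF^1)$ as $L\to\infty$. In \cite{BKO}, the horizontal part of $\PP\na\cdot F$ is written as $F_A+F_B$, where $F_A$ is a local expression in $F$ and $F_B$ is given by a kernel of size $O(|z-y|^{-4})$ off the diagonal. For $F=F^1$ that expression equals the above limit, by dominated convergence, because
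\begin{equation}\label{four}
\int_{\HH}\frac{|u(z,t)|^2}{(1+|z|)^4}\,dz\lec\sum_{j\ge0}2^{-2j}E_1(t)<\infty .
\end{equation}

\begin{Proposition}[Local pressure expansion]\label{Pexp}
For the solution $(u,p)$ of Section~\ref{sec4}, the terms in \eqref{seven} are well defined for almost every $t$. Their sum equals $p$ on $\Om$, modulo a function of time.
\end{Proposition}

\begin{proof}
Take $x_0=x_\Om$ in \eqref{layer}, and recall that $p=\pp[u_0,f]$ with $f=u\cdot\na u=\na\cdot F^0+\na\cdot F^1$.

\smallskip
\noindent\emph{Step~1.} We identify the contour integrals with $S(t)$.

Laplace inversion gives $\na G_t=\frac1{2\pi i}\int_\Gamma e^{\la t}\na Y_\la\,d\la$ away from the origin. Since $\int_\Gamma|e^{\la t}|\,|d\la|<\infty$, Lemma~\ref{LL} and \eqref{Y} justify the use of Fubini's theorem. By \eqref{kernel},
\[
\Pi_\Om(t)g=\frac1{2\pi i}\int_\Gamma e^{\la t}\cL_{Y_\la}g\,d\la=S(t)g,\qquad g\in X^{4/3}.
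\]
If $g\in L^{4/3}(\HH)$, then \eqref{trace} holds without weights. As $K(x-\cdot)\in L^4(\p\HH)$, the two terms in \eqref{layer} then converge separately. Thus $\Pi(t)g$ is well defined, and it differs from $S(t)g$ by a constant of size at most $C_{x_\Om}t^{-7/8}\|g\|_{L^{4/3}}$.

\smallskip
\noindent\emph{Step~2.} We show that both parts of the force lie in $\cF_T$.

By \eqref{nonlin}, the field $\na\cdot F^0=\chi_{**}f+(u\cdot\na\chi_{**})u$, which has bounded support, belongs to $\cF_T$. Hence so does $\na\cdot F^1$. Furthermore,
\begin{equation}\label{trunc}
\na\cdot(\psi_LF^1)=\psi_L\na\cdot F^1+F^1\na\psi_L\to\na\cdot F^1\quad\text{in }\cF_T\quad\text{as }L\to\infty .
\end{equation}
Indeed, $F^1\na\psi_L$ is supported where $L\le|x|\le2L$, so by \eqref{nonlin} its norm in $L^s(0,T;X^r)$ is $O(L^{2-\gamma/r})$. It follows that $\PP\na\cdot F^1$ exists and is given by the operator of Lemma~\ref{LH}.

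The fields $\chi u_0$, $\PP\na\cdot F^0$, and $\chi_*\PP\na\cdot F^1$ lie in $L^{4/3}(\HH)$, the last two with norms in $L^{8/7}(0,T)$. By Step~1 and linearity, we have, modulo functions of time,
\[
p_{\li,\loc}+p_{\li,\nonloc}=S(t)u_0,\qquad p_{\loc,\harm}+p_{\harm,\le1}+p_{\harm,\ge1}=-\int_0^tS(t-s)\PP f(s)\,ds .
\]

\smallskip
\noindent\emph{Step~3.} We identify the Helmholtz terms.

Let $F\in W^{1,4/3}(\HH)$ be a tensor with bounded support that vanishes on $\p\HH$. By \eqref{reflect} and an integration by parts, up to a constant,
\[
\cH(\na\cdot F)=-\int_{\HH}\na_zN(x,z)\cdot(\na\cdot F)(z)\,dz=-\tfrac13\operatorname{tr}F+\mathrm{p.v.}\!\int_{\HH}\p_{z_i}\p_{z_j}N(x,z)F_{ij}(z)\,dz .
\]
Taking $F=F^0$ gives $\cH(\na\cdot F^0)=p_{\loc,\Helm}$. Next take $F=\psi_LF^1$, which vanishes near $\overline\Om$, and subtract the value at $x_\Om$. For $x\in\Om$ and $z\in\operatorname{supp}F^1$, the resulting kernel is bounded by $C(1+|z|)^{-4}$, with $C$ depending on $\Om$ and $\chi_{**}$. We let $L\to\infty$, using \eqref{four} on the right side and \eqref{trunc} with Lemma~\ref{LH} on the left. This gives $\cH(\na\cdot F^1)=p_{\nonloc,\Helm}$ on $\Om$, modulo a function of time. Hence $p_{\loc,\Helm}+p_{\nonloc,\Helm}=\cH f$, and the seven terms add up to \eqref{formula}.
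\end{proof}

\end{document}
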